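\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill\rule{4pt}{8pt}\bigbreak}
\newcommand{\claim}[2]{\par\medskip\noindent(#1) {\em #2}\par\medskip\noindent}

\title{Lamps and lanterns in graphs with large chromatic number:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hereditary class of graphs is ``$\rho$-controlled'' if its members can only have large chromatic number when some ball of radius $\rho$ does. Chudnovsky, Scott and Seymour proved that such a class is $\chi$-bounded unless it contains every ``tree of lamps'' or a subdivision of every graph. They deduced that forests of lanterns are pervasive in these classes.

We give a short, self-contained proof. One lemma about private neighbours handles all radii at once, and one induction then embeds every graph that can be built by a simple grafting operation. The Burling graphs can be built in this way, so the same proof gives the recent strengthening by Abrishami, Bria\'nski, Davies, Du, Masa\v{r}\'ikov\'a, Rz\k{a}\.zewski and Walczak.
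\end{abstract}

\section{Introduction}

Graphs are simple, and are finite apart from one auxiliary graph introduced in section 5. We write $\chi(G)$ and $\omega(G)$ for the chromatic number and clique number of $G$, and $\chi(X)$ for the chromatic number of the subgraph $G[X]$ induced on $X$. A graph {\em contains} $H$ if it has an induced subgraph isomorphic to $H$, and an {\em ideal} is a class of graphs closed under containment. An ideal is {\em $\chi$-bounded} if, for each $\nu$, its members with clique number at most $\nu$ have bounded chromatic number.

What must be present in an ideal that is not $\chi$-bounded? Scott~\cite{scott} showed that there is a subdivision of every forest, and Chudnovsky, Scott and Seymour~\cite{longholes} showed that there are arbitrarily long cycles. These results have a common form. The {\em $\ell$-subdivision} of $H$ results from putting $\ell$ new vertices on each edge, and an {\em $(\ge\ell)$-subdivision} from putting at least $\ell$ on each. Call $H$ {\em pervasive} in an ideal $\mathcal C$ if, for every $\ell$, the members of $\mathcal C$ containing no $(\ge \ell)$-subdivision of $H$ form a $\chi$-bounded ideal. Thus forests and cycles are pervasive in every ideal.

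The possible extensions are limited by the Burling graphs~\cite{burling,pawlik}, which are triangle-free and have unbounded chromatic number. A {\em lantern} with {\em pivot} $p$ is either a complete graph on one or two vertices, one of them $p$; or a graph consisting of a tree with at least two vertices and a further vertex $p$, whose neighbours include all the leaves. A {\em tree of lanterns} is grown from one lantern by adding others in turn, the pivot of each being identified with a vertex already present. A {\em forest of lanterns} is a disjoint union of these. As explained in~\cite{css}, the work of Chalopin, Esperet, Li and Ossona de Mendez~\cite{frames} implies that only forests of lanterns can be pervasive in the ideal of Burling graphs.

For $\rho\ge1$, let $\chi^\rho(G)$ be the largest chromatic number of a ball of radius $\rho$ in $G$ (zero if $G$ is null). An ideal is {\em $\rho$-controlled} if some nondecreasing $\phi:\mathbb N\to\mathbb N$ satisfies $\chi(G)\le\phi(\chi^\rho(G))$ for all its members $G$. We are concerned with the following theorem of Chudnovsky, Scott and Seymour~\cite[1.7]{css}.

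\begin{thm}\label{pervasive}
If $\rho\ge2$ and $\mathcal C$ is a $\rho$-controlled ideal, then all forests of lanterns are pervasive in $\mathcal C$.
\end{thm}

They derive it from a stronger statement~\cite[1.8]{css}, about the ``trees of lamps'' defined in section 2.

\begin{thm}\label{lamps}
Let $\rho\ge2$, and let $\mathcal C$ be a $\rho$-controlled ideal that is not $\chi$-bounded. Then every tree of lamps belongs to $\mathcal C$, or every graph has a subdivision that belongs to $\mathcal C$.
\end{thm}

Their proof takes up sections 3--11 of~\cite{css}, and also calls on a theorem about multicovers from~\cite{longholes} and a hypergraph theorem of Ding, Seymour and Winkler~\cite{dsw}. Abrishami et al.~\cite{abrishami} have since shown that trees of lamps can be replaced by arbitrary Burling graphs. They give a new argument for $\rho=2$, but import both the multicover theorem and the reduction to $\rho=2$.

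Our purpose is to give a short proof of all of this, assuming only Ramsey's theorem and the basic property of ultraproducts. As in~\cite{css}, there are two halves. Write $K^s_{\mu,\mu}$ for the $s$-subdivision of $K_{\mu,\mu}$.

\begin{thm}\label{reduce}
Let $\rho\ge2$ and $\mu\ge1$. If none of $K^1_{\mu,\mu},\ldots,K^{\rho-1}_{\mu,\mu}$ belongs to the $\rho$-controlled ideal $\mathcal C$, then $\mathcal C$ is $2$-controlled.
\end{thm}

This slightly sharpens~\cite[1.10]{css}, where the list runs up to $K^{\rho+2}_{\mu,\mu}$. The second half concerns the ``constructible'' graphs of section 2. They include all trees of lamps, and every Burling graph is contained in one of them, so it implies both~\cite[1.9]{css} and~\cite[Theorem 2.9]{abrishami}.

\begin{thm}\label{two}
Let $\mu\ge1$, and let $\mathcal C$ be a $2$-controlled ideal that is not $\chi$-bounded, with $K^1_{\mu,\mu}\notin\mathcal C$. Then every constructible graph belongs to $\mathcal C$.
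\end{thm}

The savings come from three places.
\begin{itemize}
\item The earlier proof finds subdivisions of $K_{\mu,\mu}$ by three different arguments, for radius two, radius three, and larger radius. By always using the first available neighbour in a fixed order, we can treat these together (\ref{private}), with no need for~\cite{dsw}.
\item The skew and tidy multicovers of~\cite{css}, and their ``worlds'', are replaced by one property of a pair of sets, which survives when the sets shrink. We need just one fact about it (\ref{extend}), because we perform one graft at a time instead of embedding a whole lamp.
\item In the second half we work in an ultraproduct, where every set is either ``large'' or ``small''. This is bookkeeping, and its price is that we obtain no explicit bound in \ref{two}, nor the colouring algorithms of~\cite{abrishami}.
\end{itemize}

Several ideas are taken from~\cite{longholes,css}: nested sequences of covers; cleaning an array of paths by Ramsey's theorem; covers whose apex is a clique of extremal size; choosing a longest independent sequence of covers; and the ``up-down'' sets, which are the sets $C_y$ of section 7. The grafting operation is abstracted from the construction of Burling graphs in~\cite{abrishami}, and related operations appear in~\cite{davies}.

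We prove \ref{reduce} in sections 3 and 4, and \ref{two} in sections 5--7. Section 8 deduces \ref{pervasive} and \ref{lamps}.

\section{Defining constructible graphs}

A {\em marked graph} is a pair $(H,A)$, where $A\subseteq V(H)$ is the set of {\em marked} vertices. Let $(H_1,A_1)$ and $(H_2,A_2)$ be disjoint marked graphs, and let $S\subseteq A_1$ with $|S|\le1$. To {\em graft} the second onto the first at $S$, take the union of $H_1$ and $H_2$, add all edges between $S$ and $A_2$, and let the marked set be $(A_1\setminus S)\cup A_2$. A marked graph is {\em constructible} if it can be made by repeated grafting from null graphs and single marked vertices. A graph is {\em constructible} if it is so with some marking.

Three special cases of grafting are: taking a disjoint union ($S=\emptyset$); unmarking a vertex ($H_2$ is null); and adding an unmarked vertex adjacent to all the marked ones ($V(H_1)=S$).

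For a graph $Q$ with a root $q$, let $Q^*$ be $Q\setminus q$ with the neighbours of $q$ marked. We say $Q$ is {\em good} if $Q^*$ is constructible. By the third special case, good graphs are constructible. To {\em attach} $Q$ at a vertex $v$ of another graph means to identify $q$ with $v$, leaving the other vertices of $Q$ unmarked.

\begin{thm}\label{moves}
If $(H,A)$ is constructible and $Q$ is good, then each of the following yields a constructible marked graph:
\begin{itemize}
\item[{\rm(a)}] unmark some $v\in A$, add any number of marked vertices adjacent only to $v$, and attach $Q$ at $v$;
\item[{\rm(b)}] add an unmarked vertex $v$ with neighbour set $A$, and attach $Q$ at $v$.
\end{itemize}
\end{thm}
\Proof For (a), graft the disjoint union of $Q^*$ and the new vertices onto $(H,A)$ at $\{v\}$. For (b), graft the disjoint union of $Q^*$ and $(H,A)$ onto a single marked vertex $v$, at $\{v\}$. In both cases, finish by unmarking the marked vertices of $Q^*$.~\bbox

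We recall the definition of lamps from~\cite{css}. Let $T$ be a rooted tree, and let $w$ assign positive integers to its vertices, so that each child has a smaller value than its parent, the value $1$ occurs, and no other value is repeated. Let $t$ be the value of the root, and let $J\subseteq\{1,\ldots,t\}$ with $J\cap w(V(T))=\{1\}$. For $1\le j\le t$, let $A_j$ be the set of $v\in V(T)$ with $w(v)\le j$ such that $v$ is the root or its parent has value more than $j$. For each $j\in J$, add a vertex $x_j$ with neighbour set $A_j$. The result is a {\em lamp}, with {\em plug} $x_1$.

A {\em tree of lamps} is a graph rooted at a vertex called its plug. It is either a single vertex, or is made from a lamp $L$ by attaching a smaller tree of lamps $Q_v$ at each $v\in V(L)$, where $Q_v$ has only one vertex if $v$ is equal or adjacent to the plug of $L$. In the latter case its plug is that of $L$.

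\begin{thm}\label{lampsgood}
Every tree of lamps is good, and hence constructible.
\end{thm}
\Proof A single vertex is good. Let $Q$ be made from $L$ and the graphs $Q_v$ as above; by induction each $Q_v$ is good. Put $w(x_j)=j$ for $j\in J$, and let $H_j$ be the subgraph of $Q$ induced on the union of $A_j$ and the sets $V(Q_v)$ with $w(v)>j$. Then $(H_t,A_t)$ is a single marked vertex, and $(H_1,A_1)=Q^*$. For $2\le j\le t$, at most one vertex $v$ of $L$ has $w(v)=j$. If there is none then $(H_{j-1},A_{j-1})=(H_j,A_j)$. Otherwise $(H_{j-1},A_{j-1})$ arises from $(H_j,A_j)$ by \ref{moves}(a) if $v\in V(T)$, the new marked vertices being the children of $v$, and by \ref{moves}(b) if $v=x_j$.~\bbox

\begin{thm}\label{lanternsgood}
For $\ell\ge1$, the $\ell$-subdivision of a forest of lanterns is constructible.
\end{thm}
\Proof Let $F$ be a tree of lanterns, rooted at the pivot $p$ of its first lantern. It is enough to show, by induction on $|V(F)|$, that its $\ell$-subdivision $Q$ is good. Now $F$ consists of some lanterns with pivot $p$, otherwise disjoint, with smaller trees of lanterns attached at their other vertices. Since we can take disjoint unions, we may assume that there is just one lantern $L$ with pivot $p$, and that $|V(L)|\ge 2$. Deleting $p$ from the $\ell$-subdivision of $L$ leaves a tree $T$, which we root at a vertex of $L$. The neighbours of $p$ in $Q$ have no children in $T$, and nothing is attached at them. Start with the root of $T$, marked. Apply \ref{moves}(a) at each vertex of $T$ nonadjacent to $p$, parents before children, adding its children and the good graph attached there. The result is $Q^*$.~\bbox

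The rest of this section is needed only for the remarks about Burling graphs. Abrishami et al.\ define marked graphs $B'_k$ as follows. The graph $B'_1$ is an edge with one end marked. To make $B'_{k+1}$ from $B'_k$, give each marked vertex a nonadjacent marked twin, and graft a new copy of $B'_k$ at each of these twins. They show that every Burling graph is contained in some $B'_k$~\cite[Lemma 2.2]{abrishami}. Adding a twin of a marked vertex preserves constructibility: where that vertex first enters the construction, use two isolated marked vertices instead. So every $B'_k$ is constructible.

\section{Routing and halving}

We write $d(u,v)$ for the distance between $u$ and $v$ in $G$, and $[n]$ for $\{1,\ldots,n\}$. We need the product form of Ramsey's theorem (see~\cite[section 5.1]{GRS}).

\begin{thm}\label{ramsey}
For all $k,t\ge1$ there exists $n$ such that, whenever the pairs $(I,J)$ of two-element subsets of $[n]$ are coloured with $k$ colours, there are $t$-element sets $I_0,J_0\subseteq[n]$ for which all pairs with $I\subseteq I_0$ and $J\subseteq J_0$ have the same colour.
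\end{thm}

The next result is our only source of subdivisions of $K_{\mu,\mu}$.

\begin{thm}\label{routing}
Given $r,\mu,\nu\ge1$, the following holds for some $n$. Let $\omega(G)\le\nu$, and let $x_i,v_j,a_{ij}$ $(i,j\in[n])$ be vertices of $G$, such that $\{x_1,\ldots,x_n\}$ is stable and for all $h,i,j,k\in [n]$:
\begin{itemize}
\item $a_{ij}$ is adjacent to $x_h$ if and only if $h=i$;
\item $d(a_{ij},v_k)\le r$ if and only if $k=j$; and
\item $d(x_i,v_j)>r$.
\end{itemize}
Then $G$ contains one of $K^1_{\mu,\mu},\ldots,K^r_{\mu,\mu}$.
\end{thm}
\Proof For all $i,j$ we have $d(x_i,v_j)=r+1$, and there is a shortest path
$$x_i=p^0_{ij},\quad a_{ij}=p^1_{ij},\quad p^2_{ij},\quad\ldots,\quad p^{r+1}_{ij}=v_j.$$
Let $t=\max(\mu,\nu)+2$. Colour each pair $(I,J)$ as in \ref{ramsey} by the adjacency matrix of the list of vertices $p^l_{ij}$ $(i\in I,\ j\in J,\ 0\le l\le r+1)$, taken in lexicographic order of $(i,j,l)$. If $n$ is large enough, then after discarding indices and renumbering, we may assume that the subscripts range over $[t]$, and that whether $p^l_{ij}$ is adjacent to $p^{l'}_{hk}$ depends only on $l,l'$ and the signs ($+$, $-$ or $0$) of $h-i$ and $k-j$.

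\claim{1}{Vertices with the same superscript are nonadjacent.}
Suppose that $p^l_{ij}$ is adjacent to $p^l_{hk}$. Take a sequence of $t$ members of $[t]^2$ whose first coordinate is increasing, decreasing or constant according to the sign of $h-i$, and whose second coordinate follows the sign of $k-j$ in the same way. The corresponding vertices with superscript $l$ form a clique of size $t>\nu$, which is impossible. So (1) holds.

\claim{2}{If $j\ne k$ and $l,l'\ge1$, then $p^l_{ij}$ and $p^{l'}_{hk}$ are distinct and nonadjacent.}
By symmetry let $l\le l'$. If the claim fails, then by (1) the two vertices have distance at most $l'-l$. Hence $d(a_{ij},v_k)\le(l-1)+(l'-l)+(r+1-l')=r$, contrary to hypothesis. So (2) holds.

\medskip
Choose $s\ge0$ minimum such that $p^s_{ij}$ is adjacent to $p^{s+1}_{hj}$ for some $j$ and some $h\ne i$. The value $r$ qualifies and $0$ does not, so $1\le s\le r$. Reversing the order of the first subscript if necessary, we may assume that $h<i$. Consequently, for every $j$, the vertex $u_j=p^{s+1}_{1j}$ is adjacent to $p^s_{ij}$ for all $i\ge2$.

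Let $H_j$ be the subgraph induced on $u_j$ and the vertices $p^l_{ij}$ with $2\le i\le t$ and $0\le l\le s$. Since $d(p^l_{ij},v_j)=r+1-l$, equal vertices of $H_j$ have equal superscripts, and by (1) adjacent ones have consecutive superscripts. If $1\le l\le s$ and $h\ne i$, then $p^{l-1}_{ij}$ is nonadjacent to $p^l_{hj}$ by the choice of $s$, and in particular $p^l_{ij}\ne p^l_{hj}$. So $H_j$ consists of paths of length $s+1$ from $u_j$ to $x_2,\ldots,x_t$, disjoint except for $u_j$, and has no other edges. By (2), the union of $H_1,\ldots,H_t$ is an induced $s$-subdivision of $K_{t-1,t}$, and so contains $K^s_{\mu,\mu}$.~\bbox

The other lemma is the familiar device of splitting at a median, with chromatic number in place of cardinality. (Cutting a single order according to chromatic number is standard; see for instance~\cite{mcguinness}.)

\begin{thm}\label{halving}
Let $m\ge0$ and $c\ge1$ be integers, and let $m$ linear orders be given on a set $C\subseteq V(G)$ with $\chi(C)\ge2^mc$. Then there are $P,Q\subseteq C$ with $\chi(P),\chi(Q)\ge c$ such that, in each of the orders, one of $P,Q$ lies entirely before the other.
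\end{thm}
\Proof If $m=0$ take $P=Q=C$. Otherwise, by induction there are $P',Q'$ with chromatic number at least $2c$ that work for the first $m-1$ orders. Let $Z$ be the shortest initial segment of the last order such that one of $P'\cap Z$, $Q'\cap Z$ has chromatic number at least $c$, say the first. By minimality $\chi(Q'\cap Z)\le c$, so we may take $P=P'\cap Z$ and $Q=Q'\setminus Z$.~\bbox

\section{Private neighbours and control}

Given a stable set $X$, a {\em private neighbour} of $x\in X$ is a vertex adjacent to $x$ and to no other member of $X$. Both halves of the proof rest on the following. The case $r=1$ takes the place of the multicover theorem of~\cite{longholes}.

\begin{thm}\label{private}
Given $r,\mu,\tau\ge1$, the following holds for some $m,c$. Let $G$ contain none of $K^1_{\mu,\mu},\ldots,K^r_{\mu,\mu}$, and let $\chi^r(G)\le\tau$. Let $X$ be a stable set of size $m$, and let $C$ be the set of vertices $v$ such that every $x\in X$ has a private neighbour within distance $r$ of $v$. Then $\chi(C)\le c$.
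\end{thm}
\Proof Note that $\omega(G)\le\tau$. Take $n$ as in \ref{routing} with $\nu=\tau$, and let $m=2^nn$. Let $c_n=1$, let $c_{j-1}=2^m(c_j+m\tau)$ for $j=n,\ldots,1$, and let $c=c_0+m\tau$. Suppose that $\chi(C)>c$. Let $C_0$ be the set of vertices in $C$ at distance more than $r$ from every member of $X$; then $\chi(C_0)\ge c_0$.

Number the vertices of $G$. For $x\in X$ and $v\in C_0$, let $a(x,v)$ be the lowest-numbered private neighbour of $x$ within distance $r$ of $v$. Let $<_x$ be a linear order of $C_0$ that sorts its members $v$ by the number of $a(x,v)$, with ties broken arbitrarily.

\claim{1}{If $u<_xv$ and $d(a(x,v),u)>r$, then $d(a(x,u),v)>r$.}
The second hypothesis gives $a(x,u)\ne a(x,v)$, so by the first, $a(x,u)$ has a lower number than $a(x,v)$. Now (1) follows from the choice of $a(x,v)$.

\medskip
Put $X_0=X$. For $j=1,\ldots,n$ we choose $v_j\in C_{j-1}$, a set $C_j\subseteq C_{j-1}$ with $\chi(C_j)\ge c_j$, and a set $X_j\subseteq X_{j-1}$ with $|X_j|\ge|X_{j-1}|/2$, as follows. Apply \ref{halving} to $C_{j-1}$ and the orders $<_x$, obtaining $P,Q$ with chromatic number at least $c_j+m\tau$. Exchanging them if necessary, we may assume that $P$ lies before $Q$ in $<_x$ for at least half of the vertices $x\in X_{j-1}$; let $X_j$ be the set of these $x$. Choose $v_j\in Q$, and let $C_j$ be the set of vertices in $P$ at distance more than $r$ from all of $a(x,v_j)$ $(x\in X)$.

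Since $|X_n|\ge n$, there are distinct $x_1,\ldots,x_n\in X_n$. Put $a_{ij}=a(x_i,v_j)$. If $j<k$ then $v_k\in C_j$, so $v_k<_{x_i}v_j$ and $d(a_{ij},v_k)>r$; and then $d(a_{ik},v_j)>r$ by (1). Thus the hypotheses of \ref{routing} hold, and $G$ contains one of the excluded graphs, a contradiction.~\bbox

\noindent{\bf Proof of \ref{reduce}.}\ \ By induction it suffices to show that if $\rho\ge3$ then $\mathcal C$ is $(\rho-1)$-controlled. So, given $\tau\ge1$, we must bound $\chi(G)$ for the graphs $G\in\mathcal C$ with $\chi^{\rho-1}(G)\le\tau$. Let $\phi$ witness that $\mathcal C$ is $\rho$-controlled, and take $m,c$ from \ref{private} with $r=\rho-1$. Let $c_m=c$, and $c_{i-1}=\phi(c_i+\tau)$ for $i=m,\ldots,1$.

Suppose that $\chi(G)>c_0$, and let $C_0=V(G)$. Given $C_{i-1}$ with $\chi(C_{i-1})>c_{i-1}$, some ball of radius $\rho$ in $G[C_{i-1}]$, with centre $x_i$ say, has chromatic number more than $c_i+\tau$. Hence the set $C_i$ of vertices in $C_{i-1}$ at distance exactly $\rho$ from $x_i$ in $G$ has $\chi(C_i)>c_i$. The vertices $x_1,\ldots,x_m$ so obtained are pairwise at distance $\rho\ge3$. They therefore form a stable set, and all their neighbours are private. Every vertex of $C_m$ is within distance $\rho-1$ of a neighbour of each $x_i$, and $\chi(C_m)>c$, contrary to \ref{private}.~\bbox

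\section{Large sets and clique covers}

Throughout sections 5--7, let $\mu$ and $\mathcal C$ be as in \ref{two}. For disjoint vertex sets $X,Y$, we say $X$ is {\em complete} to $Y$ if all edges between them are present, and {\em anticomplete} to $Y$ if none is; and $X$ {\em covers} $Y$ if each vertex of $Y$ has a neighbour in $X$.

Choose $\nu$ minimum such that the members of $\mathcal C$ with clique number at most $\nu$ have unbounded chromatic number, and choose such members $G_0,G_1,\ldots$ with $\chi(G_n)>n$. The neighbours of a vertex of $G_n$ induce a graph with clique number less than $\nu$, so there exists $\tau$ with $\chi^1(G_n)\le\tau$ for all $n$.

Fix a nonprincipal ultrafilter on $\mathbb N$, and say that something holds for {\em almost all} $n$ if it holds on a member of the ultrafilter. Let $G$ be the ultraproduct of the graphs $G_n$. Its vertices are the sequences $(v_n)$ with $v_n\in V(G_n)$, and two of them are equal, or adjacent, if their terms are so for almost all $n$. A sequence of sets $Z_n\subseteq V(G_n)$ determines the set $Z$ of all vertices $(v_n)$ with $v_n\in Z_n$ for almost all $n$; such a set is {\em internal}.

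\L o\'s's theorem (see~\cite[section 4.1]{CK}) says that a first-order statement about finitely many vertices and internal sets holds in $G$ if and only if it holds in $G_n$ for almost all $n$. In particular $\omega(G)\le\nu$, and any set defined by a first-order condition from finitely many vertices and internal sets is internal. From now on, {\em subsets of $V(G)$ are always internal}; each one that we construct is defined either in this way or directly by a sequence.

A set $Z$ is {\em small} if for some integer $k$ we have $\chi(Z_n)\le k$ for almost all $n$, and {\em large} otherwise. Thus $V(G)$ is large; a finite union of small sets is small; and a vertex together with its neighbours forms a small set.

For $\xi\ge1$, a {\em $\xi$-cover} is a triple $(X,N,C)$ of disjoint sets, where $X$ is a clique of size $\xi$, complete to $N$ and anticomplete to $C$, the set $N$ covers $C$, and $C$ is large. A set {\em includes} this cover if it includes $X\cup N\cup C$. The following is our version of the ``clique control'' of~\cite{longholes,css}.

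\begin{thm}\label{clique}
After replacing the graphs $G_n$ by induced subgraphs, keeping $V(G)$ large, we may assume that for some $\xi\ge1$:
\begin{itemize}
\item[{\rm(a)}] every large set includes a $\xi$-cover; and
\item[{\rm(b)}] for each clique $K$ of size $\xi+1$, the set of vertices with a neighbour complete to $K$ is small.
\end{itemize}
\end{thm}
\Proof Let $W$ be large. Since $\mathcal C$ is $2$-controlled, choosing a ball of radius two with maximum chromatic number in each $G_n[W_n]$ gives a large ball of radius two in $G[W]$. Its centre and the neighbours of its centre form a small set, so its three distance classes form a $1$-cover. Hence there is a largest $\xi=\xi(W)$ such that $W$ includes a $\xi$-cover, and $1\le\xi\le\nu$.

Choose a large set $W$ with $\xi(W)$ minimum, represented by nonempty sets $W_n$, and replace each $G_n$ by $G_n[W_n]$. Then (a) holds, and there is no $(\xi+1)$-cover. Suppose that the set in (b) is large. Removing from it the members of $K$ and their neighbours leaves a large set $C$. If $N$ is the set of vertices complete to $K$, then $(K,N,C)$ is a $(\xi+1)$-cover, a contradiction.~\bbox

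Henceforth a {\em cover} means a $\xi$-cover. A sequence of covers $(X_i,N_i,D)$ $(1\le i\le k)$, all with the same third term, is {\em independent} if for all $i<j$, the set $X_i$ is anticomplete to $X_j\cup N_j$, and no vertex of $N_i$ is complete to $X_j$.

\begin{thm}\label{independent}
Independent sequences of covers have bounded length.
\end{thm}
\Proof Take $m$ from \ref{private} with $r=1$. Choose $k$ so that every $\xi$-colouring of the edges of $K_k$ has a monochromatic $K_m$, and suppose that $(X_i,N_i,D)$ $(1\le i\le k)$ is independent. Enumerate each $X_i$. For $p\in[\xi]$ and an $m$-element set $I\subseteq[k]$, the $p$th vertices of the cliques $X_i$ $(i\in I)$ form a stable set of size $m$. Let $D_{I,p}$ be the set of vertices adjacent to a private neighbour of each member of this stable set. It is small, by \ref{private} applied to the graphs $G_n$.

Let $v\in D$, and for each $i$ choose a neighbour $a_i\in N_i$ of $v$. Colour each pair $i<j$ with some $p$ such that $a_i$ is nonadjacent to the $p$th vertex of $X_j$. There is an $m$-element set $I$ whose pairs all have one colour $p$. Since $a_j$ has no neighbour in $X_i$ for $i<j$, it follows that $v\in D_{I,p}$. So $D$ lies in a finite union of small sets, a contradiction.~\bbox

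\section{Rich sets}

A cover $(Y,M,D)$ {\em absorbs} a set $N$ if every vertex of $N$ with a neighbour in $D$ is complete to $Y$. A large set $C$ is {\em rich for $N$} if every large subset of $C$ includes a cover that absorbs $N$. This remains true if we replace $C$ by a large subset and $N$ by any subset. By \ref{clique}(a), every large set is rich for $\emptyset$. The next result lets us enlarge $N$.

\begin{thm}\label{extend}
If $C$ is rich for $N$, then $C$ includes a cover $(Y,M,D)$ absorbing $N$ such that $D$ is rich for $N\cup M$.
\end{thm}
\Proof Suppose not. By \ref{independent}, there is a longest independent sequence $(Y_i,M_i,D)$ $(1\le i\le k)$ of covers that are included in $C$ and absorb $N$. Its terms keep these properties when $D$ is replaced by a large subset, so by our supposition no large subset of $D$ is rich for any $N\cup M_i$. Thus, after shrinking $D$ once for each $i$, we may assume that no cover included in $D$ absorbs any of the sets $N\cup M_i$.

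Since $C$ is rich for $N$, the set $D$ includes a cover $(Y,M,E)$ that absorbs $N$. Let $M_i'$ be the set of vertices in $M_i$ that are not complete to $Y$, and let $E_i$ be the set of vertices in $E$ with no neighbour in $M_i'$. Each $E_i$ is small, for otherwise $(Y,M,E_i)$ would be a cover absorbing $N\cup M_i$. So $E'=E\setminus(E_1\cup\cdots\cup E_k)$ is large. But then
$$(Y_1,M_1',E'),\ \ldots,\ (Y_k,M_k',E'),\ (Y,M,E')$$
is a longer independent sequence of covers, included in $C$ and absorbing $N$, a contradiction.~\bbox

\section{Finding a constructible graph}

To embed a graft, we will place its first part using a new cover supplied by \ref{extend}, and then return to the old cover for its second part. The marked vertices of the second part will not be complete to the new clique, so absorption will keep them away from the unmarked vertices of the first part. For the induction, each marked vertex is given its own target set.

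\begin{thm}\label{embed}
Let $(H,A)$ be a constructible marked graph. Let $(X,N,C)$ be a cover with $C$ rich for $N$, and for each $a\in A$ let $N_a\subseteq N$ cover $C$. Then there is an isomorphism from $H$ to an induced subgraph of $G$ that maps each $a\in A$ into $N_a$, and all other vertices into $C$.
\end{thm}
\Proof We use induction on the number of grafts in a construction of $(H,A)$. The result is clear for the null graph and for a single marked vertex. So let $(H,A)$ be obtained by grafting $(H_2,A_2)$ onto $(H_1,A_1)$ at $S$, where the result holds for both of these. Thus $A=(A_1\setminus S)\cup A_2$. For $y\in C$, let $C_y$ be the set of $v\in C$ such that, for every $a\in A_2$, the vertices $v,y$ have a common neighbour in $N_a$.

\claim{1}{There is a large set $B\subseteq C$ such that $C_y$ is large for every $y\in B$.}
First, every large subset of $C$ has a member $y$ with $C_y$ large. Indeed, it includes a cover $(Y,M,D)$ absorbing $N$; and since each $N_a$ covers $D$, we have $D\subseteq C_y$ for every $y\in Y$.

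For $y\in C_n$, define $C_{n,y}$ in $G_n$ just as $C_y$ was defined in $G$, and let $B^k_n$ be the set of $y\in C_n$ with $\chi(C_{n,y})\ge k$. For fixed $k$, these sets determine a set $B^k\subseteq C$, to which every $y$ with $C_y$ large belongs. By the previous paragraph $C\setminus B^k$ is small, so $B^k$ is large. Let $k(n)$ be the largest $k\ge0$ with $\chi(B^k_n)\ge k$. Then for each $k$ we have $k(n)\ge k$ for almost all $n$, and so the set $B$ determined by the sets $B_n^{k(n)}$ satisfies (1).

\medskip
By \ref{extend}, $B$ includes a cover $(Y,M,D)$ absorbing $N$, with $D$ rich for $N\cup M$. Let $N^+$ be the set of vertices in $N$ that are complete to $Y$. Then $(Y,N^+\cup M,D)$ is a cover, $D$ is rich for $N^+\cup M$, and by absorption each $N_a\cap N^+$ covers $D$. Apply the inductive hypothesis to $(H_1,A_1)$ and this cover, with target sets $N_a\cap N^+$ for $a\in A_1\setminus S$, and $M$ for $a\in S$. Let $\eta_1$ be the resulting isomorphism, and let $R\subseteq N^+\cup M\cup D$ be its image. If $S$ is nonempty let $y\in M$ be the image of its member, and otherwise let $y$ be any vertex of $M$.

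The sets $Y\cup\{y\}$ and $X\cup\{\eta_1(a)\}$ $(a\in A_1\setminus S)$ are cliques of size $\xi+1$. Remove from $C_y$ all vertices with a neighbour complete to one of these cliques, and all vertices that belong to $R$ or have a neighbour in $R$. By (1) and \ref{clique}(b), what remains is a large set $C'$; and $C'$ is anticomplete to $R$. Let $N'$ be the set of vertices in $N$ that are adjacent to $y$ and have a neighbour in $C'$.

\claim{2}{If $z\in N'$ then $z\notin R$, and the set of neighbours of $z$ in $R$ is $\eta_1(S)$.}
Since $z$ has a neighbour in $C'$, it is complete to none of the cliques above. It is complete to $X$, so it has no neighbour in $\eta_1(A_1\setminus S)$. It is adjacent to $y$, so it is not complete to $Y$. Hence $z\in N\setminus N^+$, which is disjoint from $R$; and by absorption $z$ has no neighbour in $D$, where the images of the unmarked vertices of $H_1$ lie. Since $\eta_1(S)\subseteq\{y\}$, (2) follows.

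\medskip
Now $(X,N,C')$ is a cover, and $C'$ is rich for $N$. For each $a\in A_2$, the set $N_a\cap N'$ covers $C'$, because $C'\subseteq C_y$. Apply the inductive hypothesis to $(H_2,A_2)$ with this cover and these target sets, obtaining $\eta_2$. By (2), and since $C'$ is anticomplete to $R$, the images of $\eta_1$ and $\eta_2$ are disjoint, and the edges between them are precisely the pairs with one end in $\eta_1(S)$ and the other in $\eta_2(A_2)$. Together $\eta_1$ and $\eta_2$ form the required isomorphism.~\bbox

\noindent{\bf Proof of \ref{two}.}\ \ Since $V(G)$ is rich for $\emptyset$, \ref{extend} gives a cover $(X,N,C)$ with $C$ rich for $N$. Let $H$ be constructible. By \ref{embed}, with every target set equal to $N$, the graph $G$ contains $H$. Since $H$ is finite, $G_n$ contains $H$ for almost all $n$, and therefore $H\in\mathcal C$.~\bbox

\section{Combining the two halves}

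By \ref{lampsgood}, the following implies \ref{lamps}.

\begin{thm}\label{main}
Let $\rho\ge2$, and let $\mathcal C$ be a $\rho$-controlled ideal that is not $\chi$-bounded. Then every constructible graph belongs to $\mathcal C$, or every graph has a subdivision that belongs to $\mathcal C$.
\end{thm}
\Proof Suppose that no subdivision of some graph $H$ belongs to $\mathcal C$. Choose $\mu\ge1$ so that the $1$-subdivision of $H$ is a subgraph, not necessarily induced, of $K_{\mu,\mu}$. For each $s\ge1$, the graph $K^s_{\mu,\mu}$ then has an induced subgraph that is a subdivision of $H$, so $K^s_{\mu,\mu}\notin\mathcal C$. Hence $\mathcal C$ is $2$-controlled by \ref{reduce}, and \ref{two} applies.~\bbox

\noindent{\bf Proof of \ref{pervasive}.}\ \ Let $F$ be a forest of lanterns, let $\ell\ge1$, and let $H$ be the $\ell$-subdivision of $F$. The members of $\mathcal C$ that contain no $(\ge\ell)$-subdivision of $F$ form a $\rho$-controlled ideal, to which neither $H$ nor any subdivision of $H$ belongs. Since $H$ is constructible by \ref{lanternsgood}, this ideal is $\chi$-bounded by \ref{main}. The case $\ell=0$ follows from the case $\ell=1$.~\bbox

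The applications to string graphs follow as before. String graphs satisfy $\chi(G)\le40\chi^3(G)$, by a separate direct argument~\cite[12.4]{css}, and they contain neither $K^1_{3,3}$ nor $K^2_{3,3}$. So they form a $2$-controlled ideal by \ref{reduce}; and by \ref{two}, excluding any one constructible graph makes that ideal $\chi$-bounded.

\end{document}
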